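\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\Eps}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\vint}[1]{\left\langle#1\right\rangle}
\newcommand{\tk}{\widetilde\kappa}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ev}{\mathrm{e}}
\newcommand{\od}{\mathrm{o}}
\newcommand{\Step}[1]{\medskip\noindent\underline{#1}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\RE}{Re}

\begin{document}

\title[Half-space expansion of the $\Eps$-Milne end-state]{Exponential Accuracy and Divergence of the Half-Space Expansion of the $\Eps$-Milne End-State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For neutron transport on the unit disk, Li, Lu and Sun proved that the end-states of the $\Eps$-Milne equation and of the classical half-space equation differ by $O(\Eps^{2/3})$. For every bounded incoming datum, we express the $\Eps$-Milne end-state through one explicit solution of the classical equation, with an error $O(e^{-1/(2\Eps)})$. The exponent $1/2$ is optimal. It follows that the sharp rate for the difference is $\Eps$, with an explicit coefficient. For polynomial data the formula becomes a power series in $\Eps$ built from classical end-states. We determine the growth of its coefficients and prove that it diverges unless the datum is constant.
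\end{abstract}

\maketitle

\section{Introduction}

When the mean free path is small, a kinetic density is close to equilibrium except in a thin layer along the boundary. All that the interior equation needs from this layer is one number at each boundary point, the end-state of a half-space problem. It is therefore important to know how this number depends on the curvature of the boundary, and how well it can be computed from a flat problem.

We study this question for the steady neutron transport equation on the unit disk $D$,
\begin{equation}\label{eq:full}
 \omega\cdot\nabla_xF+\frac1\Eps\big(F-\vint F\big)=0,\qquad (x,\omega)\in D\times\mathbb S^1,
\end{equation}
with prescribed incoming data. Here $\vint\cdot$ is the average over directions. Let $\eta=(1-|x|)/\Eps$, and let $\theta$ be the angle of $\omega$ to the tangent, so that $\sin\theta=-\omega\cdot x/|x|$. At a boundary point with incoming datum $h(\theta)$, the classical half-space equation is
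\begin{equation}\label{eq:flat}
 \sin\theta\,\del_\eta f+f-\vint f=0,\qquad f(0,\theta)=h(\theta)\quad(0<\theta<\pi).
\end{equation}
Its end-state $f_\infty=\lim_{\eta\to\infty}f$ is the Dirichlet datum of the harmonic function $U_0$ in the classical diffusion approximation \cite{BLP,BSS}. Wu and Guo \cite{WG} showed that \eqref{eq:flat} does not describe the layer uniformly. They replaced it by the $\Eps$-Milne equation
\begin{equation}\label{eq:milne}
 \sin\theta\,\del_\eta f_\Eps-\frac{\Eps\psi(\Eps\eta)}{1-\Eps\eta}\cos\theta\,\del_\theta f_\Eps+f_\Eps-\vint{f_\Eps}=0,
 \qquad f_\Eps(0,\theta)=h(\theta)\quad(0<\theta<\pi),
\end{equation}
whose end-state we call $f_{\infty,\Eps}$. The cutoff $\psi$ is smooth, $0\le\psi\le1$, $\psi=1$ on $[0,\frac12]$ and $\psi=0$ on $[\frac34,\infty)$. Li, Lu and Sun \cite[Theorem 2.1]{LLS} then proved
\begin{equation}\label{eq:LLS}
 |f_{\infty,\Eps}-f_\infty|\le C\Eps^{2/3},
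\end{equation}
and left open whether this rate is sharp. Later work established diffusive limits in convex domains \cite{Wu}, in smooth non-convex domains \cite{GW} and in polygons \cite{OW}. As far as we know, \eqref{eq:LLS} has remained the best published comparison of the two end-states; it is the one used in \cite{GW}. Low-order curvature corrections have long been derived formally in transport theory \cite{Bl,MP}.

We show that the classical equation determines $f_{\infty,\Eps}$ beyond all orders in $\Eps$. From the linearly growing solution of the classical equation we build an explicit weight $w_\Eps$, independent of $h$ and $\psi$, such that
\begin{equation}\label{eq:intro1}
 f_{\infty,\Eps}=\frac{\int_0^\pi h\,w_\Eps\rd\theta}{\int_0^\pi w_\Eps\rd\theta}+O\big(e^{-1/(2\Eps)}\big)\|h\|_{L^\infty}.
\end{equation}
No formula independent of $\psi$ has a larger exponent, because a change of cutoff can move $f_{\infty,\Eps}$ by $e^{-(1/2+o(1))/\Eps}$. From \eqref{eq:intro1} we obtain, still for all bounded $h$,
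\begin{equation}\label{eq:intro2}
 f_{\infty,\Eps}=f_\infty+a_1\Eps+O(\Eps^2),
\end{equation}
where $a_1$ is explicit and in general nonzero. If $h$ is a polynomial in $\sin\theta$, then \eqref{eq:intro2} continues to a series $\sum a_n\Eps^n$ whose truncation has the accuracy of \eqref{eq:intro1}. We prove that
\[
 \limsup_{n\to\infty}\big(|a_n|/n!\big)^{1/n}=\tfrac12\qquad\text{for every non-constant such }h.
\]

The main tool is an approximate solution of the adjoint equation on the disk. In the Laplace inversion formula for the flat solution we replace each exponential by a Bessel function, and we correct the amplitude by a polynomial in the inverse Laplace variable. No derivative of $f$ or $f_\Eps$ is estimated, so no regularization at grazing directions is needed. Several ingredients come from earlier work. The flat Wiener--Hopf solution is in \cite{DW}. Bessel transforms for transport in a cylinder go back to Mitsis \cite{Mi}. The recursion for the amplitude is of the kind that defines a Baker function \cite{SW}, and our treatment of factorially divergent series follows Bender \cite{Be} (see also \cite{Bo}). The divergence for all polynomials also uses the transcendence of $\pi$.

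Section~\ref{sec:compare} proves \eqref{eq:intro1} and \eqref{eq:intro2}. Section~\ref{sec:opt} shows that the exponent is optimal. Section~\ref{sec:series} treats the expansion to arbitrary order.

\section{Comparison of the End-States}\label{sec:compare}

We use the following facts from \cite[Section 3]{WG}. For $h\in L^\infty(0,\pi)$, each of \eqref{eq:flat} and \eqref{eq:milne} has a unique bounded solution. It obeys the maximum principle, has zero flux (its product with $\sin\theta$ has average zero), and converges uniformly and exponentially to its end-state. We write $\Lambda[h]=f_\infty$ and
\[
 R=1/\Eps,\qquad r=R-\eta,\qquad \mu=\sin\theta,\qquad N=\lfloor R/2\rfloor .
\]

The classical equation enters through
\begin{equation}\label{def:Y}
 Y(p)=(1-p)^{-1/2}\exp\Big(-\frac1\pi\int_0^{\pi/2}\log(1-p\cos x)\rd x\Big),\qquad p\in\mathbb C\setminus[1,\infty),
\end{equation}
its Taylor coefficients $y_j$ at $0$, and the functions
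\[
 \hat u(p)=\frac1{p^2Y(-p)},\qquad w(\theta)=\frac1\pi\hat u(1/\mu).
\]
The curvature enters through $\kappa_k(z)=\sqrt{2z/\pi}\,e^zK_k(z)$, where $K_k$ and $I_k$ denote the modified Bessel functions. The asymptotic series of $\kappa_k$ is
\begin{equation}\label{def:tk}
 \tk_k(z)=\sum_{j\ge0}\frac{z^{-j}}{2^jj!}\prod_{l=1}^j\big(k^2-(l-\tfrac12)^2\big).
\end{equation}
In particular $\tk_0(-z)=\sum\alpha_jz^{-j}$ and $\tk_1(-z)=\sum\beta_jz^{-j}$, with
\[
 \alpha_j=\frac{\Gamma(j+\frac12)^2}{\pi2^jj!}\sim\frac{(j-1)!}{\pi2^j},\qquad \beta_j=-\frac{2j+1}{2j-1}\alpha_j .
\]
For a Laurent series $\phi(p)$ at $0$, let $\phi^\ev,\phi^\od$ be its even and odd parts. Let $\Pi_+\phi$ and $\Pi_-\phi$ be its parts with nonnegative and negative powers, and put $B_j\phi=p^{-j}(\alpha_j\phi^\ev+\beta_j\phi^\od)$. Starting from $P_0=1$ and $\varphi_0=Y$, define
\begin{equation}\label{def:rec}
 P_n=\Pi_-\Big(\frac1Y\sum_{j=1}^nB_j\varphi_{n-j}\Big),\qquad
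 \varphi_n=-Y\,\Pi_+\Big(\frac1Y\sum_{j=1}^nB_j\varphi_{n-j}\Big).
\end{equation}
Each $P_n$ is a polynomial in $1/p$; for instance $P_1=1/(8p)$. Put $P_\Eps=\sum_{n<N}\Eps^nP_n$ and
\[
 E(p,r)=\sqrt{2pR/\pi}\,e^{pR}K_0(pr)=\sqrt{R/r}\,\kappa_0(pr)e^{p\eta}.
\]
Let $\mathcal C$ be the line $\RE p=\frac13$, with integrals over it taken as limits over symmetric segments. Define
\begin{equation}\label{def:rho}
 \rho(r)=\frac1{2\pi i}\int_{\mathcal C}\hat u(p)P_\Eps(p)E(p,r)\rd p\qquad\text{for }R/8<r<R,
\end{equation}
and $\rho(r)=0$ otherwise. The weight is
\[
 w_\Eps(\theta)=\frac\mu\pi\int_0^{2R\mu}e^{-s}\rho\Big(\sqrt{R^2-2R\mu s+s^2}\Big)\rd s .
\]

\begin{thm}\label{thm:main}
There are constants $C,\Eps_0>0$ such that the following hold for $0<\Eps\le\Eps_0$ and all $h\in L^\infty(0,\pi)$.

\noindent(a) We have
\[
 \bigg|f_{\infty,\Eps}-\frac{\int_0^\pi h\,w_\Eps\rd\theta}{\int_0^\pi w_\Eps\rd\theta}\bigg|\le Ce^{-1/(2\Eps)}\|h\|_{L^\infty}.
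\]
(b) The function $\sin\theta\,w''(\theta)$ is bounded, and
\[
 |f_{\infty,\Eps}-f_\infty-a_1\Eps|\le C\Eps^2\|h\|_{L^\infty},\qquad
 a_1=-\frac12\int_0^\pi(h-f_\infty)\sin\theta\,w''(\theta)\rd\theta .
\]
\end{thm}

\begin{rmk}
For $h\in C^2[0,\pi]$, integration by parts and Lemma~\ref{lem:flat}(c) give $a_1=-\frac12\Lambda\big[\del_\theta^2\big(\mu(h-f_\infty)\big)\big]$. By \eqref{def:Y}, $y_1=\frac12+\frac1\pi$ and $y_2=\frac38+\frac12y_1^2$. So for $h=\sin\theta$ we get $a_1=\frac12y_1^2-\frac14=0.0848\ldots$, and the rate $\Eps$ is sharp.
\end{rmk}

\begin{rmk}
For $C^3$ boundary data, part (b), the maximum principle and \cite[Theorem 1.2]{WG} give $F-U_0=O(\Eps)$ on compact subsets of $D$. The exponential estimate (a) concerns the end-state of \eqref{eq:milne}. It does not include the tangential transport that \eqref{eq:milne} leaves out.
\end{rmk}

\noindent{\it Notation.} Constants in $C$ and $O(\cdot)$ do not depend on $\Eps$, which is always small. We write $g^\perp=g-\vint g$, and we define $V$ by $V'=\psi(\Eps\eta)/r$ and $V(0)=0$. Thus $0\le V'\le4\Eps$ and $0\le V\le\log4$. The circle $|p|=\frac13$ is $\gamma$, and $T_k$ is the Chebyshev polynomial, so $T_k(\mu)=\cos k(\theta-\frac\pi2)$. The symbol $[\,\cdot\,]$ in front of a series extracts a coefficient, and $\Res=[p^{-1}]$. Finally,
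\[
 \lambda(p)=\vint{(1-p\mu)^{-1}}-1=(1-p^2)^{-1/2}-1 .
\]

We use standard properties of Bessel functions \cite[Chapter 10]{DLMF}. For $m\ge1$, $|z|\ge1$ and $|\arg z|\le\pi$, the error bound \cite[\S10.40(iii)]{DLMF} gives
\begin{equation}\label{eq:rem}
 \big|\kappa_k(z)-(\text{first $m$ terms of }\tk_k(z))\big|\le C_k\sqrt m\,\alpha_m|z|^{-m}.
\end{equation}
The Wronskian and recurrence relations read, for non-real $z$ and with $\kappa_{-1}=\kappa_1$,
\begin{gather}
 \kappa_0(z)\kappa_1(-z)+\kappa_0(-z)\kappa_1(z)=2,\qquad \kappa_{k+1}=\kappa_{k-1}+\frac{2k}z\kappa_k,\label{eq:wr}\\
 \kappa_{k+1}'-\kappa_{k+1}=-\kappa_k-\frac{k+\frac12}z\kappa_{k+1}.\label{eq:der}
\end{gather}
They also hold for the series $\tk_k$.

The proof of Theorem~\ref{thm:main} rests on five lemmas. The first collects classical facts (cf.\ \cite{DW}) in the form that we need.

\begin{lem}\label{lem:flat}
(a) We have $\hat u=Y/(2\lambda)$, and $\hat u(p)=1/(\sqrt2\,p)+O(|p|^{-3/2})$ as $p\to\infty$ in $\mathbb C\setminus(-\infty,-1]$. On the closed unit disk, $|Y(p)|$ is comparable to $|1-p|^{-1/2}$.

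\noindent(b) The inverse Laplace transform $u$ of $\hat u$ vanishes for $\eta<0$. For $\eta>0$,
\[
 u=\eta+y_1+O(e^{-\eta}),\qquad |u'|\le C(1+1/\eta),\qquad |u''|\le C/\eta .
\]
(c) We have $\Lambda[h]=\int_0^\pi hw\rd\theta$ and $\Lambda[\mu^j]=y_j$.
\end{lem}

\begin{proof}
(a) The formula $\frac1\pi\int_0^{\pi/2}\log(1-p^2\cos^2x)\rd x=\log\frac{1+\sqrt{1-p^2}}2$ gives $Y(p)Y(-p)=2\lambda/p^2$. For $\RE p\le0$ we have $\log(1-p\cos x)=\log(-p\cos x)+O(|p\cos x|^{-1/2})$, so $Y(p)=-\sqrt2/p+O(|p|^{-3/2})$. The two expressions for $\hat u$ now cover the two half-planes. The exponential factor in \eqref{def:Y} is continuous and nonzero on the closed unit disk.

(b) Move the inversion contour to the right for $\eta<0$ and to the left for $\eta>0$. Since $1/\lambda=(1-p^2+\sqrt{1-p^2})/p^2$, in the second case we obtain
\[
 u(\eta)=\eta+y_1-\frac1{2\pi}\int_1^\infty\frac{Y(-t)\sqrt{t^2-1}}{t^2}e^{-t\eta}\rd t .
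\]
The density in this integral is $O(t^{-2})$, which gives the bounds.

(c) The function $G_0=\int_0^\infty e^{-s}u(\eta+\mu s)\rd s$ solves $-\mu\del_\eta G_0+G_0=u$. At $\eta=0$ it vanishes for $\mu<0$, and $\mu G_0=\pi w$ for $\mu>0$. The two-sided Laplace transform of $\vint{G_0}-u$ is $\lambda\hat u=Y/2$, which is holomorphic and decaying to the left of $\mathcal C$. Hence $\vint{G_0}=u$ for $\eta>0$. It follows that $\vint{\mu G_0}$ and $\vint{\mu(f-f_\infty)G_0}$ are constant in $\eta$. Their limits at infinity are $\frac12$ and $0$, so $\int w=1$ and $\int hw=f_\infty$. Finally, $\operatorname{Im}Y(t+i0)=2\hat u(t)/\sqrt{t^2-1}$ for $t>1$. Cauchy's formula with $t=1/\mu$ gives $Y(p)=\int_0^\pi w\,(1-p\mu)^{-1}\rd\theta$.
\end{proof}

Next we run the usual energy argument, keeping track of the decay rate.

\begin{lem}\label{lem:decay}
If $\|h\|_{L^\infty}\le1$, then $g=f_\Eps-f_{\infty,\Eps}$ satisfies $\int_\eta^{\eta+1}\vint{g^2}\le Ce^{-2\eta}$ for all $\eta\ge0$.
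\end{lem}

\begin{proof}
Put $J=e^{-V}\vint{\mu g^2}$ and $H=e^{-V}\vint{(g^\perp)^2}$. Multiplying \eqref{eq:milne} by $g$ gives $J'=-2H$, so $J=2\int_\eta^\infty H\ge0$. Since the flux vanishes, $\vint{\mu g^2}=\vint{\mu(g^\perp)^2}$, and therefore $|J|\le H$. Thus $J'\le-2J$ and $\int_\eta^\infty H\le Ce^{-2\eta}$. As in \cite[Lemma 2.1]{LLS}, multiplication by $\mu$ gives $\vint{\mu^2g}'=-V'\vint{g^\perp\cos2\theta}$. Hence $|\vint{\mu^2g}|\le Ce^{-\eta}$. The identity $\frac12\vint g=\vint{\mu^2g}-\vint{\mu^2g^\perp}$ finishes the proof.
\end{proof}

The ratio $\alpha_j/\alpha_{j-1}=(2j-1)^2/(8j)$ is increasing and at most $j/2$. So $\alpha_j\alpha_{n-j}$ decreases for $j\le n/2$, and for each fixed $M\ge0$,
\begin{equation}\label{eq:conv}
 \sum_{j=M}^{n-M}\alpha_j\alpha_{n-j}\le2\alpha_M\alpha_{n-M}+n\,\alpha_{M+1}\alpha_{n-M-1}=O(n^{-M}\alpha_n).
\end{equation}
This yields a Banach space version of a theorem of Bender \cite{Be}.

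\begin{lem}\label{lem:bender}
Let $\mathcal E$ be a holomorphic map between Banach spaces, defined near $0$. Let $x(\Eps)=\sum_{j\ge1}x_j\Eps^j$ be a formal series with $\|x_j\|=O(\alpha_j)$, and write $\mathcal E'(x(\Eps))=\sum_j\mathcal D_j\Eps^j$. Then for each $M\ge1$,
\[
 [\Eps^n]\,\mathcal E(x(\Eps))=\sum_{j<M}\mathcal D_jx_{n-j}+O(n^{-M}\alpha_n)=O(\alpha_n).
\]
\end{lem}

\begin{proof}
The coefficient is a sum of multilinear terms $\mathcal E_k(x_{j_1},\dots,x_{j_k})$ over $j_1+\dots+j_k=n$. For some $K$, each term is bounded by $K^k\alpha_{j_1}\cdots\alpha_{j_k}$. The sum $b_n$ of these bounds satisfies $b_n=K\alpha_n+K\sum_{j=1}^{n-1}\alpha_jb_{n-j}$, so $b_n=O(\alpha_n)$ by \eqref{eq:conv} and induction. For $n\ge4M$, the terms with an index larger than $n-2M$ add up to $\sum_{j<2M}\mathcal D_jx_{n-j}$, in which the summands with $j\ge M$ are $O(n^{-M}\alpha_n)$. In every other term some partial sum $j_1+\dots+j_l$ lies in $[M,n-M]$. Those terms contribute at most $\sum_{j=M}^{n-M}b_jb_{n-j}=O(n^{-M}\alpha_n)$.
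\end{proof}

Introduce the formal series $P=\sum\Eps^nP_n$, $\varphi=\sum\Eps^n\varphi_n$ and $B=\sum_{j\ge1}\Eps^jB_j$, and the projection $\Pi_Y=Y\Pi_+Y^{-1}$. Then \eqref{def:rec} says that
\begin{equation}\label{eq:formal}
 YP=(1+B)\varphi=\varphi^\ev\,\tk_0(-pR)+\varphi^\od\,\tk_1(-pR),\qquad \varphi=(1+\Pi_YB)^{-1}Y .
\end{equation}
Let $X$ be the space $L^{3/2}$ on the unit circle. The Riesz projection $\Pi_+$ is bounded on $L^q$ with weight $|1-p|^a$ when $-1<a<q-1$ \cite{HMW}. By Lemma~\ref{lem:flat}(a), $\Pi_Y$ is therefore bounded on $X$. Also $\|B_j\|_{X\to X}\le4\alpha_j$.

\begin{lem}\label{lem:trunc}
We have $|\varphi_n|\le C\alpha_n$ for $|p|\le\frac12$. For $|p|\ge\frac13$ and $n\ge1$,
\[
 |P_n|\le C3^n\alpha_n/|p|,\qquad P_\Eps=1+\frac\Eps{8p}+O\big(\Eps^2/|p|\big).
\]
If $\varphi_\Eps=\sum_{n<N}\Eps^n\varphi_n$ and $\Phi=\varphi_\Eps^\ev\,\kappa_0(-pR)+\varphi_\Eps^\od\,\kappa_1(-pR)$, then $|YP_\Eps-\Phi|\le Ce^{-3R/5}$ on $\gamma$.
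\end{lem}

\begin{proof}
Since $\varphi_n=YP_n-\sum_{j\ge1}B_j\varphi_{n-j}$, each $\varphi_n$ is a combination of $Y(p)$ and $Y(-p)$ with coefficients polynomial in $1/p$. It is regular at $0$, so it lies in the Hardy space $H^{3/2}$. As $1/Y$ is bounded in the disk, $\Pi_+$ acts in \eqref{def:rec} as the Riesz projection. Lemma~\ref{lem:bender}, applied to the map $B\mapsto(1+\Pi_YB)^{-1}Y$, gives $\|\varphi_n\|_X\le C\alpha_n$. Cauchy's formula gives the pointwise bound.

By \eqref{eq:conv}, $|P_n|\le C3^n\alpha_n$ on $\gamma$, and we apply the maximum principle to $pP_n$ outside $\gamma$. The numbers $(3\Eps)^n\alpha_n$ decrease with ratio at most $\frac34$ for $n\le N$, which gives the estimate for $P_\Eps$.

By \eqref{eq:formal}, $YP_\Eps$ is obtained from $\Phi$ by keeping $N-n$ terms of $\tk_0$ and $\tk_1$ next to $\Eps^n\varphi_n$. By \eqref{eq:rem}, \eqref{eq:conv} and Stirling's formula, the difference on $\gamma$ is at most
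\begin{equation}\label{eq:small}
 C\sqrt N(3\Eps)^N\sum_{n\le N}\alpha_n\alpha_{N-n}\le C\Big(\frac3{4e}\Big)^N\le Ce^{-3R/5}.\qedhere
\end{equation}
\end{proof}

Let $r_s=\sqrt{r^2-2r\mu s+s^2}$ be the distance to the center after a straight flight of length $s$. Our approximate adjoint solution is
\[
 G(\eta,\theta)=\int_0^\infty e^{-s}\rho(r_s)\rd s .
\]
At $\eta=0$ it vanishes for $\mu<0$, and $\mu G=\pi w_\Eps$ for $\mu>0$.

\begin{lem}\label{lem:adjoint}
(a) For $0<\eta<7R/8$,
\[
 \rho=(1+\tfrac12\Eps\eta)u(\eta)+O(\Eps^2e^{\eta/2}),\qquad \rho=\varphi_\Eps(0)R\log(R/r)+O(1).
\]
(b) For $0<\eta\le R/2$ we have $|\vint G-\rho|\le Ce^{\eta-7R/12}$.

\noindent(c) For each fixed $k\ge0$,
\[
 \int_0^\pi\frac{w_\Eps}\mu\,T_k(\mu)\rd\theta=\int_0^\pi\frac w\mu\,P_\Eps(1/\mu)\,\kappa_k(R/\mu)\,T_k(\mu)\rd\theta+O(e^{-7R/12}).
\]
\end{lem}

\begin{proof}
(a) For $r\ge R/8$ and $|p|\ge\frac13$, Lemma~\ref{lem:trunc} and \eqref{eq:rem} give
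\[
 P_\Eps(p)\kappa_0(pr)=1+O\big(\Eps^2(1+|\eta|)/|p|\big).
\]
So the integral in \eqref{def:rho} equals $\sqrt{R/r}\,u(\eta)$ plus an absolutely convergent integral of size $O(\Eps^2(1+|\eta|)e^{\eta/3})$. This proves the first formula. By Lemma~\ref{lem:flat}(a), the integral converges boundedly on compact sets of $r\geq R/8$, as it does for the transform $1/p$. For $r>R$ it vanishes, as one sees by closing the contour to the right. Hence \eqref{def:rho} holds for almost every $r>R/8$.

For non-real $p$ with $|p|<1$, put
\[
 Z(p,r)=\Phi(p)E(p,r)-\Phi(-p)E(-p,r).
\]
This function solves $\del_r^2Z+r^{-1}\del_rZ=p^2Z$. By $K_0'=-K_1$ and \eqref{eq:wr}, its Cauchy data at $r=R$ are
\[
 Z=2\varphi_\Eps^\od(p),\qquad -\del_rZ=2p\,\varphi_\Eps^\ev(p).
\]
Therefore $Z$ extends holomorphically to $|p|<1$. Symmetrizing under $p\mapsto-p$ and using $\lambda=\frac12p^2+O(p^4)$, we get
\begin{equation}\label{eq:circle}
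 \oint_\gamma\Phi E\rd p=0,\qquad
 \frac1{2\pi i}\oint_\gamma\frac{\Phi E}{2\lambda}\rd p=\frac12\del_pZ(0,r)=\varphi_\Eps'(0)+\varphi_\Eps(0)R\log\frac Rr .
\end{equation}
For $\eta>0$, Jordan's lemma lets us deform $\mathcal C$ into $\gamma$ and the two banks of $(-\infty,-\frac13]$. If $\eta\ge1$, the banks contribute $O(1)$ to $\rho$. On $\gamma$ we replace $\hat uP_\Eps$ by $\Phi/(2\lambda)$, at a cost $O(e^{\eta/3-3R/5})$. Since $\varphi_\Eps(0)$ and $\varphi_\Eps'(0)$ are bounded, \eqref{eq:circle} gives the second formula. For $\eta\le1$ it follows from the first.

(b) Let $0\le\eta\le R/2$ and $s_0=r-R/8$. Since $|\rho|\le CR$, the range $s>s_0$ contributes $O(Re^{-s_0})$ to $G$. For $s<s_0$ we insert \eqref{def:rho} and use Graf's addition theorem,
\[
 \vint{K_0(pr_s)T_k(\mu)}=K_k(pr)I_k(ps).
\]
For $p\in\mathcal C$ and $s\ge s_0$ we have $|I_k(ps)|\le C_k|p|^{-1/2}e^{s/3}$. So extending the resulting $s$-integral to infinity costs $O(e^{\eta/3-2s_0/3})=O(e^{\eta-7R/12})$. As $I_k(z)=\vint{e^{z\mu}T_k(\mu)}$, we find
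\begin{equation}\label{eq:modes}
 \vint{G\,T_k(\mu)}=\frac{\sqrt{R/r}}{2\pi i}\int_{\mathcal C}\hat uP_\Eps\,\kappa_k(pr)e^{p\eta}\vint{\frac{T_k(\mu)}{1-p\mu}}\rd p+O(e^{\eta-7R/12}).
\end{equation}
Take $k=0$, subtract \eqref{def:rho}, and use $\lambda\hat u=Y/2$:
\[
 \vint G-\rho=\frac1{4\pi i}\int_{\mathcal C}YP_\Eps E\rd p+O(e^{\eta-7R/12}).
\]
Deform the contour as in (a). By \eqref{eq:circle} and Lemma~\ref{lem:trunc}, the circle contributes $O(e^{\eta/3-3R/5})$. The function $YP_\Eps$ has no jump across the negative axis, and
\[
 \kappa_0(xe^{i\pi})-\kappa_0(xe^{-i\pi})=2ie^{-2x}\kappa_0(x)\qquad(x>0).
\]
So the banks together contribute $O(e^{-(2r+\eta)/3})=O(e^{\eta/3-2R/3})$. This proves (b).

(c) Put $\eta=0$ in \eqref{eq:modes}. We may integrate in $p$ first, because $\vint{|1-p\mu|^{-1}}=O(|p|^{-1/2})$ on $\mathcal C$. Close the contour to the right. There is no pole if $\mu<0$, and there is one simple pole $p=1/\mu$ if $\mu>0$. Its residue gives (c).
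\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first expand the weight. Differentiating $\pi w=\int_0^\infty e^{-\eta/\mu}u(\eta)\rd\eta$ gives
\[
 \pi w''=\int_0^\infty e^{-s}\big(s^2\cos^2\theta\,u'(\mu s)-\mu s\,u(\mu s)\big)\rd s,
\]
so $\mu w''$ is bounded. Let $r=R$ and $\mu>0$. The depth $d_s=R-r_s$ is at most $\mu s$, and for $s\le R\mu/2$,
\[
 \mu s-d_s=\frac{s^2\cos^2\theta}{r_s+R-\mu s}=\frac\Eps2s^2\cos^2\theta+O(\Eps^2\mu s^3),\qquad \mu s-d_s\le\Eps s^2\le\frac{\mu s}2 .
\]
In this range, Lemmas~\ref{lem:adjoint}(a) and \ref{lem:flat}(b) and Taylor's formula give
\[
 \rho(r_s)=u(\mu s)-\frac\Eps2\big(s^2\cos^2\theta\,u'(\mu s)-\mu s\,u(\mu s)\big)+O(\Eps^2e^{s/2}/\mu).
\]
For $s>R\mu/2$, both $\rho(r_s)$ and the explicit terms on the right are $O((1+\Eps/\mu)e^{s/2})$. Hence
\[
 |w_\Eps-w+\tfrac\Eps2\mu w''|\le C\Eps^2+C(\mu+\Eps)e^{-\mu/(4\Eps)},
\]
and integration gives
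\begin{equation}\label{eq:weight}
 \|w_\Eps-w+\tfrac\Eps2\mu w''\|_{L^1(0,\pi)}\le C\Eps^2,\qquad \int_0^\pi w_\Eps\rd\theta=1+O(\Eps).
\end{equation}

Now let $\|h\|_{L^\infty}\le1$ and $g=f_\Eps-f_{\infty,\Eps}$. For $\eta\le R/2$, the transport operator in \eqref{eq:milne} is $\mathcal T=\mu\del_\eta-r^{-1}\cos\theta\,\del_\theta$, the derivative along straight lines. There $\mathcal Tg=\vint g-g$ and $\mathcal TG=G-\rho$. The product rule along these lines gives
\begin{equation}\label{eq:green}
 \del_\eta\big(r\vint{\mu gG}\big)=r\vint g\big(\vint G-\rho\big).
\end{equation}
By Lemma~\ref{lem:decay}, there is $\eta_*\in[\frac R2-1,\frac R2]$ with $\vint{g^2}(\eta_*)\le Ce^{-R}$. At $\eta_*$, the second formula in Lemma~\ref{lem:adjoint}(a) gives $|\rho(r_s)-\rho(r)|\le C(1+s)$ for all $s$, so $|G-\rho|\le C$. Since $g$ has zero flux,
\[
 \vint{\mu gG}(\eta_*)=\vint{\mu g(G-\rho)}(\eta_*)=O(e^{-R/2}).
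\]
Integrate \eqref{eq:green} over $(0,\eta_*)$, divide by $R$, and use Lemmas~\ref{lem:decay} and \ref{lem:adjoint}(b):
\[
 \Big|\int_0^\pi(h-f_{\infty,\Eps})w_\Eps\rd\theta\Big|\le Ce^{-R/2}+CRe^{-7R/12}\le Ce^{-R/2}.
\]
With \eqref{eq:weight} this proves (a). Part (b) follows from (a), \eqref{eq:weight} and $\int(h-f_\infty)w=0$.
\end{proof}

\section{Optimality of the Exponent}\label{sec:opt}

The weight $w_\Eps$ does not depend on $\psi$. The next theorem therefore shows that the constant $\frac12$ in Theorem~\ref{thm:main}(a) cannot be raised, for this weight or for any other formula that ignores the cutoff.

\begin{thm}\label{thm:opt}
Let $\psi_1,\psi_2$ be nonincreasing cutoffs with $\{\psi_1=1\}=[0,\frac12]$ and $\{\psi_2=1\}=[0,\frac23]$. For every $\delta>0$ and all small $\Eps$, there is a smooth $h$ with $\|h\|_{L^\infty}\le1$ for which the two end-states differ by at least $e^{-(1/2+\delta)/\Eps}$.
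\end{thm}

\begin{proof}
Put $t=1+\delta$, $\xi=\arccos(1/t)$ and $\vartheta=\theta-\frac\pi2$. Define
\[
 W=\sum_{k\in\mathbb Z}c_k\frac{I_k(tr)}{I_0(tR)}e^{ik\vartheta},\qquad c_k=\frac{\sin((|k|-1)\xi)}{\sin\xi}.
\]
The operator $-\mathcal T$ maps $I_k(tr)e^{ik\vartheta}$ to $\frac t2$ times the sum of the two neighbouring modes. Moreover $\frac t2(c_{k-1}+c_{k+1})=c_k$ for $k\ne0$, and $c_{\pm1}=0$. Hence $\mathcal TW+W-\vint W=0$ and $\vint{\mu W}=0$. From $\sum I_k(x)e^{ik\vartheta}=e^{x\cos\vartheta}$ and Parseval's identity we get, for $R/10\le r\le R$,
\[
 |W|\le CR^{1/2}e^{-t\eta},\qquad \vint{(\del_\theta W)^2}^{1/2}\le CR^{3/4}e^{-t\eta}.
\]
In the same range, $\vint{W\cos2\theta}=-I_2(tr)/I_0(tR)$ is comparable to $-e^{-t\eta}$.

Let $\psi$ be one of the two cutoffs, with $\{\psi=1\}=[0,\sigma]$, and let $f_\Eps$ have incoming datum $W(0,\cdot)$. We claim that
\begin{equation}\label{eq:claim}
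 f_{\infty,\Eps}=-(2+o(1))\,m,\qquad m=\int_0^{4R/5}\frac{1-\psi(\Eps\eta)}r\,\frac{I_2(tr)}{I_0(tR)}\rd\eta=e^{-(t\sigma+o(1))R}.
\end{equation}
The theorem follows from \eqref{eq:claim} after dividing the datum by $CR^{1/2}$.

Let $\chi(\eta)$ decrease from $1$ to $0$ on $[\frac{4R}5,\frac{4R}5+1]$, with bounded derivative. Then $z=f_\Eps-\chi W$ has zero incoming datum and zero flux, and it solves \eqref{eq:milne} with the source
\[
 q=-\chi'\mu W-\chi\,\frac{1-\psi}r\cos\theta\,\del_\theta W,\qquad \vint q=0 .
\]
Put $q_n=(\int_n^{n+1}\vint{q^2})^{1/2}$ and $\Sigma=\sum q_n$. The function $(1-\psi)/r$ is nondecreasing. So for $n+2\le4R/5$, $q_n$ is at most $CR^{3/4}$ times the part of the integral $m$ over $[n+1,n+2]$. The remaining $q_n$ add up to $O(R^{1/2}e^{-4tR/5})=o(m)$. Thus $\Sigma\le CR^{3/4}m$.

Define $J$ and $H$ for $z$ as in Lemma~\ref{lem:decay}. Then $|J|\le H$ and $J'=-2H+2e^{-V}\vint{qz^\perp}$. The weight $v=\sum q_ne^{-|\eta-n|}$ satisfies $|v'|\le v$, so
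\[
 (J/v)'\le\big(-\tfrac12H+2\vint{q^2}\big)/v .
\]
We have $J(0)=-\vint{|\mu|z^2}(0)$, and $J\ge0$ for large $\eta$, where $z=f_\Eps$. Integration gives
\[
 \frac{\vint{|\mu|z^2}(0)}{v(0)}+\int_0^\infty\frac Hv\le C\int_0^\infty\frac{\vint{q^2}}v\le C\Sigma .
\]
Now $\int v\le2\Sigma$, and $v(0)\le Ce^{-R/2}\Sigma$ because $q=0$ for $\eta<R/2$. Therefore $\int H^{1/2}\le C\Sigma$ and $|\vint{\mu^2z}(0)|\le Ce^{-R/4}\Sigma$. Finally we integrate $\vint{\mu^2z}'=\vint{\mu q}-V'\vint{z^\perp\cos2\theta}$ and obtain
\[
 \tfrac12f_{\infty,\Eps}=\int_0^\infty\vint{\mu q}\rd\eta+O(\Eps\Sigma)=-m+o(m).
\]
Here we used $\vint{\mu q}=r^{-1}(1-\psi)\vint{W\cos2\theta}$ for $\eta<4R/5$. This proves \eqref{eq:claim}.
\end{proof}

\section{Expansion to Arbitrary Order}\label{sec:series}

Equation \eqref{eq:milne} is invariant under $\theta\mapsto\pi-\theta$, so $f_{\infty,\Eps}$ depends only on the symmetric part of $h$. If $h$ is a trigonometric polynomial, this part is a polynomial in $\sin\theta$. We therefore take $h=Q(\mu)$ with $Q$ a real polynomial. Define the modified datum
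\[
 \widetilde h=P(1/\mu)\sum_{j\ge0}\frac{(-\Eps)^j\mu^{j-1}}{2^jj!}\prod_{l=1}^j\big(\del_\theta^2+(l-\tfrac12)^2\big)(\mu h)
 =h-\frac\Eps2\del_\theta^2(\mu h)+\cdots .
\]
This is a formal series in $\Eps$ whose coefficients are polynomials in $\mu$. Taking their classical end-states, we define
\[
 A(\Eps)=\sum_{n\ge0}a_n\Eps^n=\Lambda[\widetilde h]\big/\Lambda[\widetilde1].
\]

\begin{thm}\label{thm:series}
Let $h=Q(\sin\theta)$, where $Q$ has degree $d\ge1$.

\noindent(a) For small $\Eps$ we have $\big|f_{\infty,\Eps}-\sum_{n<N}a_n\Eps^n\big|\le C_he^{-1/(2\Eps)}$.

\noindent(b) As $n\to\infty$,
\[
 a_n=\frac{\sqrt2}{\pi^{3/2}Y(-1)^2}\,\frac{(-1)^nn!}{2^nn^{3/2}}\bigg(\Lambda\Big[\frac{Q(\mu)-Q(-1)}{1+\mu}\Big]+O\Big(\frac1n\Big)\bigg).
\]
(c) Even if the leading term in (b) vanishes,
\[
 \limsup_{n\to\infty}\frac{2^nn^{d+1/2}}{n!}|a_n|>0 .
\]
Thus $A$ is the asymptotic series of $f_{\infty,\Eps}$, it diverges for every $\Eps\ne0$, and $\limsup(|a_n|/n!)^{1/n}=\frac12$.
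\end{thm}

\begin{rmk}
We do not decide whether the series can converge for some symmetric analytic datum that is not a polynomial.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:series}]
The proof has five steps.

\Step{Step 1. A residue formula, and part (a).}
Write $\mu h=\sum_{k\le d+1}g_kT_k(\mu)$. By \eqref{def:tk},
\[
 \mu\widetilde h=P(1/\mu)\sum_kg_k\tk_k(R/\mu)T_k(\mu).
\]
Lemma~\ref{lem:flat}(c) then gives
\begin{equation}\label{eq:res}
 \Lambda[\widetilde h]=\sum_kg_k\Res\big(YP\,\tk_k(pR)T_k(1/p)\big)=\sum_kg_k\Res\big(m_kT_k(1/p)\big),
\end{equation}
where
\begin{equation}\label{def:m}
 2m_k=(YP)(p)\,\tk_k(pR)-(-1)^k(YP)(-p)\,\tk_k(-pR).
\end{equation}
By \eqref{eq:formal} and \eqref{eq:wr},
\begin{equation}\label{eq:m}
 m_0=\varphi^\od,\qquad m_1=\varphi^\ev,\qquad m_{k+1}=m_{k-1}+\frac{2k\Eps}p\,m_k .
\end{equation}
Thus $\Lambda[\widetilde h]=\ell_h\varphi$, where the linear functional $\ell_h$ is defined by \eqref{eq:m} and the last sum in \eqref{eq:res}. It is a polynomial in $\Eps$ and involves finitely many Taylor coefficients. Reading these as Fourier coefficients, we regard $\ell_h$ as a bounded functional on $X$. Note that $\ell_1\phi=\phi(0)$, and that $\ell_h\phi=\Res(\phi\,Q(1/p)/p)$ at $\Eps=0$. We now have
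\begin{equation}\label{eq:A}
 A=\frac{\ell_h(1+\Pi_YB)^{-1}Y}{\ell_1(1+\Pi_YB)^{-1}Y},
\end{equation}
which is a holomorphic function of the pair $(\Eps,B)$ near $(0,0)$. By Lemma~\ref{lem:bender}, the coefficients of $A$, $\Lambda[\widetilde h]$ and $\Lambda[\widetilde1]$ are $O(\alpha_n)$.

In Lemma~\ref{lem:adjoint}(c), keep $N-n$ terms of $\tk_k$ next to $\Eps^nP_n$. Since $w/\mu$ is bounded, the error is estimated by \eqref{eq:small}. Hence $\int hw_\Eps$ equals the sum of the first $N$ terms of $\Lambda[\widetilde h]$ up to $O(e^{-7R/12})$. The same holds for the datum $1$. The product of the truncations of $A$ and $\Lambda[\widetilde1]$ differs from the truncation of $\Lambda[\widetilde h]$ by at most
\[
 C\sum_{i,j<N\le i+j}\alpha_i\alpha_j\Eps^{i+j}\le C\Eps^N\sum_{i\le N}\alpha_i\alpha_{N-i}\le Ce^{-3R/5},
\]
because $\alpha_j\Eps^j$ decreases with ratio at most $\frac14$ for $j\le N$. Theorem~\ref{thm:main}(a) now gives (a). The same geometric decrease shows that $A$ is asymptotic to $f_{\infty,\Eps}$.

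\Step{Step 2. The late coefficients.}
Put
\[
 \mathcal F=\frac{\ell_h-A\ell_1}{\ell_1\varphi},\qquad L_i=\mathcal F(1+\Pi_YB)^{-1}(p^iY),\qquad L=\sum_{i\ge1}L_ip^{-i}.
\]
Then $L_0=\mathcal F\varphi=0$. Each $\Eps$-coefficient of $\mathcal F(1+\Pi_YB)^{-1}$ involves only finitely many Taylor coefficients of its argument in $H^{3/2}$. So each $\Eps$-coefficient of $L$ is a polynomial in $1/p$. The derivative of \eqref{eq:A} with respect to $B$, in the direction $B_n$, is
\[
 -\mathcal F(1+\Pi_YB)^{-1}\Pi_YB_n\varphi=-\sum_{i\ge1}L_i\,[p^{n+i}]\,\frac{\alpha_n\varphi^\ev+\beta_n\varphi^\od}Y .
\]
Insert \eqref{def:m} for $\varphi^\ev=m_1$ and $\varphi^\od=m_0$. After division by $Y$, the terms containing $(YP)(p)$ have no positive powers of $p$, so they drop out. What remains is $-\alpha_n[p^n](SLU_n)$, where
\[
 S(p)=\frac{Y(-p)}{Y(p)}=\sum_{n\ge0}s_np^n,\qquad
 U_n=\frac12P(-p)\Big(\tk_1(-pR)+\frac{2n+1}{2n-1}\tk_0(-pR)\Big).
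\]
Lemma~\ref{lem:bender} therefore gives, for every $M\ge1$,
\begin{equation}\label{eq:late}
 \frac{a_n}{\alpha_n}=-\sum_{j<M}\frac{\alpha_{n-j}}{\alpha_n}\,[\Eps^jp^{n-j}]\big(SLU_{n-j}\big)+O(n^{-M}).
\end{equation}

\Step{Step 3. The coefficients of $S$, and part (b).}
The function $S$ is holomorphic off $(-\infty,-1]\cup[1,\infty)$, and
\[
 S=\frac{2\lambda}{p^2Y(p)^2}=\frac12Y(-p)^2\big(1-p^2+\sqrt{1-p^2}\big).
\]
Near $p=1$ it is $(1-p)^{1/2}$ times a holomorphic function, up to a holomorphic term. Near $p=-1$ it is $(1+p)^{-1/2}S_-(p)$ up to a holomorphic term, where $S_-=2/(p^2Y^2\sqrt{1-p})$. Darboux's method \cite[Chapter VI]{FS} gives the full asymptotic expansion
\begin{equation}\label{eq:darboux}
 s_n\sim\sigma_n\sum_{j\ge0}c_jn^{-j}+n^{-3/2}\sum_{j\ge0}c_j'n^{-j},\qquad
 \sigma_n=\frac{\sqrt2}{Y(-1)^2}\frac{(-1)^n}{\sqrt{\pi n}},\qquad c_0=1 .
\end{equation}
Let $Q=\sum Q_k\mu^k$. At $\Eps=0$ we have $U_n=2n/(2n-1)$ and $L_i=\sum_{k\ge i}Q_ky_{k-i}$ for $i\ge1$. So \eqref{eq:late} with $M=2$ gives
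\[
 \frac{a_n}{\alpha_n}=\sigma_n\sum_kQ_k\sum_{i=1}^k(-1)^{i-1}\Lambda[\mu^{k-i}]+O(n^{-3/2}),
\]
which is (b).

For (c) we need arithmetic information on the $c_j$. Put $\tau=1/\pi$. Since $\pi$ is transcendental, $\QQ[\tau]$ is a polynomial ring. The substitution $v=\tan(x/2)$ shows that
\[
 \int_0^{\pi/2}\Big(\frac{\cos x}{1+\cos x}\Big)^j\rd x=\int_0^1\Big(\frac{1-v^2}2\Big)^j\frac{2\rd v}{1+v^2}\in\QQ+\QQ\pi .
\]
By \eqref{def:Y}, the Taylor coefficients of $\log(S_-/S_-(-1))$ at $-1$ therefore lie in $\QQ+\QQ\tau$. So the $j$-th coefficient of $S_-/S_-(-1)$ lies in $\QQ[\tau]$ and has degree at most $j$. The expansion of $[p^n](1+p)^{j-1/2}$ is $(-1)^n(\pi n)^{-1/2}n^{-j}$ times a series in $1/n$ with rational coefficients. Consequently
\begin{equation}\label{eq:deg}
 c_j\in\QQ[\tau],\qquad \deg c_j\le j .
\end{equation}

\Step{Step 4. The terms of highest degree in $\tau$.}
Give the monomial $\tau^a\Eps^bp^c$ the weight $a-b-c$. By \eqref{def:Y}, the Taylor coefficients of $\log Y$ lie in $\QQ+\QQ\tau$, and the first is $\frac12+\tau$. So all monomials of $Y$ have weight at most $0$, and the part of weight $0$ is $Y^*=e^{\tau p}$. The operators $B$ and $\Pi_\pm$ preserve weights. Hence $P$ and $\varphi$ have weight at most $0$, and their parts $P^*,\varphi^*$ of weight $0$ satisfy \eqref{eq:formal} with $Y^*$ in place of $Y$.

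Let $h=\mu^k$. The functionals $\ell_h$ and $\mathcal F$ raise weights by at most $k$. So $A$ has weight at most $k$, and $L_i$ has weight at most $k-i$. Let $A_k^*$ and $L_1^*$ be the parts of $A$ and $L_1$ of weights $k$ and $k-1$. We claim that for $k\ge1$,
\begin{equation}\label{eq:top}
 A_k^*=\frac{(\tau+\frac12\Eps\tau^2)^k}{k!},\qquad
 L_1^*=\del_\tau A_k^*=\frac{(1+\Eps\tau)(\tau+\frac12\Eps\tau^2)^{k-1}}{(k-1)!}.
\end{equation}

Let $\mathsf D=\del_R-\del_\tau$, where $\del_R=-\Eps^2\del_\Eps$. Apply $\mathsf D+p$ to $Y^*P^*=(1+B)\varphi^*$ and use \eqref{eq:der} for $\tk_0$ and $\tk_1$. This gives
\[
 Y^*\,\mathsf DP^*=(1+B)\phi,\qquad \phi=(\mathsf D+p)\varphi^*+\tfrac\Eps2\varphi^*(-p).
\]
Here $\mathsf DP^*$ has only negative powers of $p$, and $\phi$ has none. Applying $\Pi_{Y^*}$ yields $(1+\Pi_{Y^*}B)\phi=0$. Hence $\phi=0$ and $\mathsf DP^*=0$.

By \eqref{eq:res}, $A_k^*=\nu_k/\nu_0$, where $\nu_k=\Res\big(e^{\tau p}P^*\,\tk_{k+1}(pR)\,p^{-k-1}\big)$. Also $\nu_{-1}=0$, since $m_0$ has no pole. From $\mathsf DP^*=0$ and \eqref{eq:der} we get
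\[
 \mathsf D\nu_k=-\nu_{k-1}-(k+\tfrac12)\Eps\nu_k\quad(k\ge0),\qquad
 \mathsf DA_k^*=-A_{k-1}^*-k\Eps A_k^*\quad(k\ge1).
\]
We have $A_0^*=1$, and $A_k^*$ vanishes at $\tau=0$ for $k\ge1$ because its weight is positive. These conditions determine $A_k^*$ as a power series in $\tau$, and the first expression in \eqref{eq:top} satisfies them.

For the second expression, differentiate $(1+B)\varphi^*=Y^*P^*$ in $\tau$ and apply $\Pi_{Y^*}$. We get $(1+\Pi_{Y^*}B)\del_\tau\varphi^*=(p+\Res P^*)Y^*$, that is,
\[
 \del_\tau\varphi^*=(1+\Pi_{Y^*}B)^{-1}(pY^*)+(\Res P^*)\,\varphi^* .
\]
Let $\mathcal F^*$ be the part of $\mathcal F$ that raises weights by exactly $k$. It annihilates $\varphi^*$. Since $\ell_h$ and $\ell_1$ do not contain $\tau$, we obtain $\del_\tau A_k^*=\mathcal F^*\del_\tau\varphi^*=L_1^*$. This proves \eqref{eq:top}.

\Step{Step 5. Part (c).}
Inserting \eqref{eq:darboux} into \eqref{eq:late} gives a full expansion
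\begin{equation}\label{eq:expansion}
 \frac{a_n}{\alpha_n}\sim\sigma_n\sum_{j\ge0}\Theta_j(h)n^{-j}+n^{-3/2}\sum_{j\ge0}\Theta_j'(h)n^{-j}.
\end{equation}
Its coefficients are linear in $h$ and vanish on constants. We show that the matrix $\big(\Theta_j(\mu^k)\big)$, with $0\le j<d$ and $1\le k\le d$, is invertible.

Give $1/n$ the weight $-1$ and put $x=\tau/n$. By \eqref{eq:deg}, the series $\sum c_jn^{-j}$ has weight at most $0$. Its part of weight $0$ is a series $c^*(x)$ with $c^*(0)=1$. Let $h=\mu^k$. Every monomial $\tau^a\Eps^jp^{-i}$ of $LU_n$ has $i\ge1$ and $a-j+i\le k$, and its coefficient lies in $\QQ+\QQ(2n-1)^{-1}$. Apart from this coefficient, it contributes $-\tau^a(\alpha_{n-j}/\alpha_n)s_{n-j+i}$ to \eqref{eq:late}. The ratio $\alpha_{n-j}/\alpha_n$ is $(2/n)^j$ times a series $1+O(1/n)$ with rational coefficients. So the contribution of the monomial to the first series in \eqref{eq:expansion} is
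\[
 (-1)^{i-1}\tau^a(-2/n)^j\big(c^*(x)+\text{terms of negative weight}\big).
\]
This has weight at most $a-j\le k-i$. Hence only $i=1$ reaches the weight $k-1$, and $[p^{-1}](LU_n)=\frac{2n}{2n-1}L_1$. By \eqref{eq:top} with $\Eps=-2/n$, the part of $\sum_j\Theta_j(\mu^k)n^{-j}$ of weight $k-1$ is
\[
 \frac{\tau^{k-1}}{(k-1)!}(1-x)^{k-1}(1-2x)\,c^*(x).
\]
Thus $\Theta_j(\mu^k)\in\QQ[\tau]$ has degree at most $k-1+j$. The coefficient of $\tau^{d(d-1)}$ in the determinant of our matrix is
\[
 \det\Big([x^j]\,\frac{(1-x)^{k-1}}{(k-1)!}(1-2x)c^*(x)\Big)_{0\le j<d,\ 1\le k\le d}.
\]
It is nonzero, because the powers $(1-x)^{k-1}$ form a basis of $\QQ[x]/(x^d)$ and $(1-2x)c^*(x)$ is a unit in this ring. The determinant is therefore a nonzero rational polynomial evaluated at $1/\pi$, so it does not vanish.

It follows that $\Theta_j(h)\ne0$ for some $j\le d-1$. The first nonvanishing order in \eqref{eq:expansion} then has the form $\big((-1)^nb+b'\big)n^{-l-1/2}$, with $l\le d-1$ and $(b,b')\ne(0,0)$. Hence $|a_n|\ge c\,\alpha_nn^{1/2-d}$, with $c>0$, for all large $n$ of at least one parity. This proves (c), and with $a_n=O(\alpha_n)$ it gives the last assertion of the theorem.
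\end{proof}

\end{document}
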